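\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\row}{\mathrm{row}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\dB}{\mathrm{ddeg}^{\mathrm{B}}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tog}{\mathsf{t}}

\title[Down-degree homomesy beyond the tCDE property]{Trapezoids, comparability graphs, and down-degree homomesy beyond the tCDE property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins proved that antichain cardinality is homomesic on the finite orbits of birational rowmotion for every grid-like poset whose lattice of order ideals is \emph{toggle CDE (tCDE)}. We extend this homomesy to the trapezoids, for which the tCDE property fails in general, and so prove a conjecture of Hopkins. The result is new even for rowmotion of order ideals. We also extend the homomesy to infinite orbits, and to every graded poset with the same comparability graph as one of these posets. For the latter we show that birational rowmotion of a graded poset is, up to conjugacy, a comparability invariant. In addition, we prove Hopkins's conjectures that the members of a \emph{minuscule doppelg\"anger pair} have the same down-degree generating functions and the same numbers of set-valued $P$-partitions.
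\end{abstract}

\maketitle

\section{Introduction}

Let $J(P)$ be the lattice of order ideals of a finite poset $P$. \emph{Rowmotion} sends an order ideal to the ideal generated by the minimal elements of its complement. The \emph{antichain cardinality} of an ideal is its number of maximal elements, which is its down-degree in $J(P)$. For certain posets this statistic has the same average on all rowmotion orbits. Following Propp and Roby~\cite{PR}, one then calls it \emph{homomesic}.

Einstein and Propp~\cite{EP} lifted rowmotion to a piecewise-linear map and to a birational map, and Hopkins~\cite[Theorem~4.43]{H} showed that the homomesy often lifts too. His theorem has three hypotheses: the orbit is finite; each element of $P$ has at most two upper and at most two lower covers; and $J(P)$ is \emph{tCDE}, meaning that down-degree is a constant plus a linear combination of toggleability statistics. It applies to minuscule posets and to root posets of coincidental type. Okada~\cite{O} treated the minuscule posets by other means, and Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP} carried the toggleability method over to many further statistics.

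The method does not reach the trapezoid $T_{k,n}$, because $J(T_{k,n})$ is in general not tCDE. The trapezoid does have the same order polynomial as the rectangle $[k]\times[n-k]$~\cite{Pr}, and Hopkins conjectured that the two posets share both their rowmotion orbit structure and the homomesy. The orbit structure has since been settled, by Dao, Wellman, Yost-Wolff, and Zhang~\cite{DWYZ} for order ideals and by Johnson and Liu~\cite{JL} at the piecewise-linear and birational levels. The homomesy, to our knowledge, had been proved only in the tCDE cases $k=1$ and $n=2k$, and, for order ideals alone, when $k\le 3$~\cite{DWYZ}.

We prove it for all $k$ and $n$ at the birational level. In the notation of Section~\ref{sec:background},
\[\prod_{t=0}^{n-1}\dB(\row^t f)=\Big(\frac{\omega}{\alpha}\Big)^{k(n-k)}\qquad\text{for all } f\in\Rp^{T_{k,n}}.\]
The proof encodes an orbit by a sequence of vectors and a sequence of covectors in $\mathbb{R}^k$. The two slanted sides of the trapezoid play very different roles in the poset, but they impose conditions of the same form on these sequences. Each side determines the vectors from the covectors, and comparing the two answers gives the constant above.

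Our main result, Theorem~\ref{thm:main}, contains both this identity and Hopkins's theorem, and goes beyond his other two hypotheses as well. It holds along infinite orbits, with bounded error. It also covers posets with arbitrarily many covers per element, because graded posets with isomorphic comparability graphs turn out to have conjugate birational rowmotion (Theorem~\ref{thm:com}). This proves the graded case of~\cite[Conjecture~4.38]{H}.

Hopkins came to these questions through the \emph{coincidental down-degree expectations (CDE)} property of Reiner, Tenner, and Yong~\cite{RTY}. Their conjecture that $J(T_{k,n})$ is CDE was proved by Kim, Schlosser, and Yoo~\cite{KSY}. Hopkins proposed three strengthenings for all the minuscule doppelg\"anger pairs of Hamaker, Patrias, Pechenik, and Williams~\cite{HPPW}. They concern multichains, down-degree generating functions, and set-valued $P$-partitions~\cite[Conjectures~3.10, 3.12, 3.20]{H}, and we prove all three. For the trapezoid, the point is to recognize the second as an identity for last passage percolation, of a kind studied in~\cite{BR,BW}.

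Section~\ref{sec:background} fixes notation. Section~\ref{sec:cde} proves the enumerative conjectures, and Section~\ref{sec:row} proves the results on rowmotion.

\section{Background}\label{sec:background}

\subsection{Posets, $P$-partitions, and down-degree}

All posets are finite. We write $p\lessdot u$ when $u$ covers $p$, and $\widehat P$ for $P$ with a minimum $\widehat0$ and a maximum $\widehat1$ adjoined. A poset is \emph{graded} if its maximal chains all have the same length.

Let $\PP^\ell(P)$ be the set of order-preserving maps $\pi\colon P\to\{0,\ldots,\ell\}$, extended by $\pi(\widehat0)=0$ and $\pi(\widehat1)=\ell$. Put
\[\ddeg(\pi)\coloneqq\sum_{p\in P}\Big(\min_{u\gtrdot p}\pi(u)-\pi(p)\Big),\qquad D_P(\ell;q)\coloneqq\sum_{\pi\in\PP^\ell(P)}q^{\ddeg(\pi)}.\]
On $\PP^1(P)\simeq J(P)$ the statistic $\ddeg$ is antichain cardinality, and its average $\delta$ is the \emph{edge density} of $J(P)$. The lattice $J(P)$ is \emph{multichain CDE (mCDE)} if the average of $\ddeg$ on $\PP^\ell(P)$ is $\ell\delta$ for every $\ell$. It is \emph{tCDE} if $\ddeg-\delta$ is a linear combination of the functions $I\mapsto \mathbf{1}[p\in\min(P\setminus I)]-\mathbf{1}[p\in\max I]$. We have tCDE $\Rightarrow$ mCDE $\Rightarrow$ CDE; see~\cite[\S3.1]{H}.

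For $x\in\mathbb{N}^P$ let $|x|$ be the sum of all entries, and $\mathrm{ht}(x)$ the largest sum of entries along a chain. Stanley's transfer map~\cite{S86} sends $\pi$ to the vector of summands of $\ddeg(\pi)$. It is a bijection from $\PP^\ell(P)$ to $\{x\colon \mathrm{ht}(x)\le\ell\}$, so
\begin{equation}\label{eq:lpp}
D_P(\ell;q)=\sum_{x\in\mathbb{N}^P,\ \mathrm{ht}(x)\le\ell}q^{|x|}.
\end{equation}
In particular, $D_P$ and $\delta$ depend only on the comparability graph $\com(P)$.

A subset $A\subseteq P$ is \emph{autonomous} if every element outside $A$ is above all of $A$, below all of $A$, or incomparable to all of $A$. If $\com(P)\simeq\com(Q)$, then $P$ can be turned into a copy of $Q$ by repeatedly reversing the order on an autonomous subset~\cite{DPW}.

\subsection{The minuscule doppelg\"anger pairs}

For $1\le k\le n/2$ the \emph{trapezoid} is
\[T_{k,n}\coloneqq\{(i,j)\colon 1\le i\le k,\ i\le j\le n-i\},\]
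where $(i,j)\ge(i',j')$ if $i\le i'$ and $j\le j'$. Thus $(1,1)$ is the maximum, and the cells $(i,n-i)$ are minimal. The \emph{minuscule doppelg\"anger pairs} are
\[([k]\times[n-k],\,T_{k,n}),\qquad(\Lambda_{\mathrm{OG}(6,12)},\,\Phi^+(H_3)),\qquad(\Lambda_{\mathbb{Q}^{2n}},\,\Phi^+(I_2(2n))).\]
Here $\Lambda_{\mathrm{OG}(6,12)}=\{(i,j)\colon1\le i\le j\le5\}$, ordered componentwise. The poset $\Phi^+(H_3)$ has elements $1,\ldots,15$ and covers
\begin{gather*}
1,2\lessdot4;\quad 2,3\lessdot5;\quad 4,5\lessdot6;\quad 5\lessdot7;\quad 6,7\lessdot8;\quad 7\lessdot9;\\
8\lessdot10;\quad 8,9\lessdot11;\quad 10,11\lessdot12\lessdot13\lessdot14\lessdot15.
\end{gather*}
Of the third pair we need only that its members are graded and have isomorphic comparability graphs. For the first member $P$ of each pair, and for $P=T_{k,2k}\simeq\Phi^+(B_k)$, the lattice $J(P)$ is tCDE~\cite[Theorems~3.7, 3.8]{H}. For the rectangle, $\delta=k(n-k)/n$.

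\subsection{Birational rowmotion}

Fix $\alpha,\omega>0$, and extend each $f\in\Rp^P$ by $f(\widehat0)=\alpha$ and $f(\widehat1)=\omega$. The \emph{toggle} at $p$ replaces $f(p)$ by
\[\frac{\sum_{u\lessdot p}f(u)}{f(p)\sum_{u\gtrdot p}1/f(u)}.\]
Toggles are involutions, and two of them commute unless one element covers the other. \emph{Birational rowmotion}, written $\row$, toggles every element once, from top to bottom. Hence
\begin{equation}\label{eq:row}
f(p)\cdot(\row f)(p)=\frac{\sum_{u\lessdot p}f(u)}{\sum_{u\gtrdot p}1/(\row f)(u)}.
\end{equation}
Set
\[\T_p^+(f)\coloneqq\frac{f(p)}{\sum_{u\lessdot p}f(u)},\qquad \T_p^-(f)\coloneqq\frac{1}{f(p)\sum_{u\gtrdot p}1/f(u)},\qquad \dB\coloneqq\prod_{p\in P}\T_p^-.\]
Then \eqref{eq:row} says that $\T_p^-\circ\row=\T_p^+$.

An identity between subtraction-free rational expressions stays true under \emph{tropicalization}, which replaces $(+,\times)$ by $(\max,+)$. With boundary values $0$ and $\ell$, tropicalization turns $\row$ into the rowmotion action on $\PP^\ell(P)$, and $\dB$ into $\ddeg$. The case $\ell=1$ is rowmotion of order ideals.

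\section{The CDE property}\label{sec:cde}

\subsection{Down-degree generating functions}

By \eqref{eq:lpp}, $D_P$ is a multiple of the distribution function of last passage percolation on $P$ with geometric weights. Barraquand and Wang~\cite{BW} proved that the log-gamma polymer partition functions of a trapezoid and a rectangle have the same law. They point out that a zero-temperature analog, for the shape with $n=2k+1$, goes back to Baik and Rains~\cite{BR}. The next proposition is the zero-temperature statement for all $k$ and $n$. Its ingredients are known: we pass from RSK to symplectic characters as in~\cite{Be,BZ}, and then branch from $GL_{2k}$ to $Sp_{2k}$, in the spirit of Proctor~\cite{Pr}.

\begin{prop}\label{prop:trapgf}
For $P=T_{k,n}$ and for $P=[k]\times[n-k]$ we have
\[D_P(\ell;q)=\sum_{\lambda\subseteq(\ell^k)}q^{|\lambda|}s_\lambda(1^k)\,s_\lambda(1^{n-k}).\]
\end{prop}

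\begin{proof}
Write $\rho\prec\lambda$ if $\lambda/\rho$ is a horizontal strip. We use the following form of RSK; see~\cite[\S4]{Kr} and~\cite[\S7.13, Exercise~7.28]{EC2}. Given an $\mathbb{N}$-filling of a Young diagram, attach to each lattice point $(i,j)$ of its southeast boundary the RSK shape of the submatrix in the first $i$ rows and $j$ columns. This is a bijection onto the sequences of partitions that are empty at both ends and grow by a horizontal strip whenever $i$ or $j$ grows by one. The size of a shape is the sum of the submatrix, and its first part is the largest sum along a chain of the submatrix. Transposing the filling reverses the sequence. The trace of a symmetric matrix is the number of odd columns of its shape.

The formula for the rectangle now follows from \eqref{eq:lpp}.

For the trapezoid, let $Y=\{(i,j)\colon i+j\le n+1,\ \min(i,j)\le k\}$. The map $(i,j)\mapsto(i,j+1)$ identifies $x\in\mathbb{N}^{T_{k,n}}$ with a symmetric filling of $Y$ with zero diagonal. Folding a chain across the diagonal shows that the largest chain sum of this filling is $\mathrm{ht}(x)$. So the $x$ with $\mathrm{ht}(x)\le\ell$ correspond to the sequences
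\[\varnothing=\rho^0\prec\lambda^1\succ\rho^1\prec\cdots\prec\lambda^k\succ\rho^k=\nu^0\succ\nu^1\succ\cdots\succ\nu^{n-2k}\]
in which all parts are at most $\ell$ and all columns of $\nu^{n-2k}$ are even. Give such a sequence the weight
\[\prod_{i=1}^k a_i^{|\lambda^i/\rho^{i-1}|+|\lambda^i/\rho^i|}\prod_{j=1}^{n-2k}b_j^{|\nu^{j-1}/\nu^j|},\]
and let $\Sigma(a,b)$ be the total weight. The sizes of the $n$ strips are the $n$ row sums of the symmetric filling, which add up to $2|x|$. Therefore setting all variables to $q^{1/2}$ in $\Sigma$ gives $D_{T_{k,n}}(\ell;q)$.

The partitions $\lambda^i$ and $\rho^i$ have at most $i$ parts. Let $\xi^i$ and $\eta^i$ be their complements in $(\ell^i)$. The interlacing conditions become $\varnothing=\eta^0\prec\xi^1\prec\eta^1\prec\cdots\prec\xi^k\prec\eta^k$, and the exponent of $a_i$ becomes $\ell+|\eta^i/\xi^i|-|\xi^i/\eta^{i-1}|$. These sequences are King's tableaux for the symplectic character $\mathrm{sp}_{\eta^k}(a)$~\cite{Ki}. Writing $\rho^c$ for the complement of $\rho$ in $(\ell^k)$, and letting $\nu$ run over partitions with even columns, we obtain
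\[\Sigma=(a_1\cdots a_k)^\ell\sum_{\rho\subseteq(\ell^k)}\sum_\nu\mathrm{sp}_{\rho^c}(a)\,s_{\rho/\nu}(b).\]
Now $s_{\rho/\nu}=\sum_\gamma c^\rho_{\gamma\nu}s_\gamma$ and $c^\rho_{\gamma\nu}=c^{\gamma^c}_{\rho^c\nu}$. Littlewood's restriction rule (see~\cite{KT}) says that $s_\beta(a,a^{-1})=\sum_{\eta,\nu}c^\beta_{\eta\nu}\,\mathrm{sp}_\eta(a)$ when $\beta$ has at most $k$ parts. Using this rule, and then $s_{(\ell^k)/\gamma}=s_{\gamma^c}$ twice, we get
\[\frac{\Sigma}{(a_1\cdots a_k)^\ell}=\sum_{\gamma\subseteq(\ell^k)} s_{\gamma^c}(a,a^{-1})s_\gamma(b)=s_{(\ell^k)}(a^{-1},a,b)=\sum_{\lambda\subseteq(\ell^k)} s_{\lambda^c}(a^{-1})s_\lambda(a,b).\]
Since $(a_1\cdots a_k)^\ell s_{\lambda^c}(a^{-1})=s_\lambda(a)$, this gives $\Sigma=\sum_{\lambda\subseteq(\ell^k)} s_\lambda(a)s_\lambda(a,b)$, as required.
\end{proof}

For the sporadic pair we compute directly, for all $\ell$ at once.

\begin{prop}\label{prop:h3}
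The posets $\Lambda_{\mathrm{OG}(6,12)}$ and $\Phi^+(H_3)$ have the same polynomials $D_P(\ell;q)$.
\end{prop}

\begin{proof}
It suffices to compare the power series $\sum_{x\in\mathbb{N}^P}q^{|x|}z^{\mathrm{ht}(x)}$. Put $d^\pm=\max(\pm d,0)$ and
\begin{gather*}
s=qz,\qquad r=q^2z,\qquad S=\frac{s}{1-s},\qquad R=\frac{r}{1-r},\\
K=1+S+R,\qquad A=S(1+S),\qquad B=R(1+R).
\end{gather*}
Each poset is graded, with four ranks of size one, four of size two, and one of size three. A rank of size one contributes a factor $1/(1-s)$, and we delete it. Subtracting the smaller entry from a rank of size two extracts a factor $1/(1-r)$, so we assume that this entry is $0$.

We fill in the ranks of size two one at a time, moving toward the rank of size three. Let $h_p$ be the largest sum of a chain that starts at $p$ and runs through the ranks filled earlier. In each step, from $\{u,v\}$ to $\{u',v'\}$, we can name the elements so that $u'$ is adjacent to $u$ and $v$ in the Hasse diagram, while $v'$ is adjacent only to $v$. If $e=h_u-h_v$ and $d=h_{u'}-h_{v'}$, then $d=e^++x_{u'}-x_{v'}$. The step multiplies the weight $q^{|x|}z^{\max h}$ by $s^{d-e^+}$ if $d\ge e^+$, and by $q^{e^+-d}z^{d^-}$ otherwise. So if the fillings with difference $e$ have total weight $s^{|e|}g(e)$, then after the step those with difference $d$ have total weight $s^{|d|}g'(d)$, where
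\[g'(d)=\sum_{e\in\mathbb{Z}}s^{e^-}\,r^{(e^+-d^+)^+}g(e).\]
The first rank has $g=1$. In $\Phi^+(H_3)$ the three steps give
\begin{align*}
d=h_8-h_9&\colon\quad K+d^+,\\
d=h_7-h_6&\colon\quad K^2+A+Kd^+,\\
d=h_5-h_4&\colon\quad K(K^2+A+B)+(K^2+A+K+KR)\,d^++K\tbinom{d^+}{2}.
\end{align*}
(The second step has $e=h_9-h_8$, and so starts from $g(e)=K+e^-$.) In $\Lambda_{\mathrm{OG}(6,12)}$ there is one step from each end, with resulting differences $d_1=h_{(2,3)}-h_{(1,4)}$ and $d_2=h_{(3,4)}-h_{(2,5)}$.

The entries $y_1,y_2,y_3$ of the last rank add $\max(y_1-a,\,y_2,\,y_3-b)$ to the height. Here $(a,b)=(d_1^++d_2^+,\,d_1^-+d_2^-)$ for $\Lambda_{\mathrm{OG}(6,12)}$, and $(a,b)=(d^+,d^-)$ for $\Phi^+(H_3)$. Record $(a,b)$ by $\xi^a\eta^b$, and set $X=s\xi/(1-s\xi)$ and $Y=s\eta/(1-s\eta)$. Before the last rank is filled, the difference of the two generating functions is
\begin{multline*}
\Delta(\xi,\eta)=\big(K(1+X+Y)+X(1+X)\big)^2-K(K^2+A+B)(1+X+Y)\\-(K^2+A+K+KR+KX)\,X(1+X).
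\end{multline*}
The last rank contributes the factor
\[\frac{1-z}{(1-q)^3}\sum_{m\ge0}z^m(1-q^{m+1})(1-q^{m+1+a})(1-q^{m+1+b}).\]
After summing over $m$, we see that it remains to prove
\begin{equation}\label{eq:h3}
\frac{\Delta(1,1)}{(1-z)(1-s)}-\frac{q\,(\Delta(q,1)+\Delta(1,q))}{(1-s)(1-r)}+\frac{q^2\Delta(q,q)}{(1-r)(1-qr)}=0.
\end{equation}
At these four points $X,Y\in\{S,R\}$. Using $A-B=K(S-R)$, we find
\begin{align*}
\Delta(1,1)&=2K^2\big(S^2-R(1+2S)\big)=-2K^2A\,\frac{q(1-z)}{1-r},\\
\Delta(q,1)&=\Delta(1,q)=-K^2(A+B),\\
\Delta(q,q)&=2K^2\big(R^2-S(1+2R)\big)=-2K^2B\,\frac{1-qr}{q(1-s)}.
\end{align*}
So the three terms of \eqref{eq:h3} are $-A$, $A+B$, and $-B$, each multiplied by $2qK^2/((1-s)(1-r))$.
\end{proof}

\begin{thm}\label{thm:gf}
For every minuscule doppelg\"anger pair $(P,Q)$ and every $\ell\geq 1$ we have $D_P(\ell;q)=D_Q(\ell;q)$. Consequently $J(P)$ and $J(Q)$ are both mCDE, with the same edge density.
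\end{thm}

\begin{proof}
Propositions~\ref{prop:trapgf} and~\ref{prop:h3} cover two of the pairs, and \eqref{eq:lpp} covers the third. The polynomials $D_P$ determine both the mCDE property and the edge density, and $J(P)$ is mCDE because it is tCDE.
\end{proof}

\subsection{Set-valued \texorpdfstring{$P$}{P}-partitions}

A \emph{set-valued $P$-partition} of height $\ell$ assigns to each $p\in P$ a nonempty set $U(p)\subseteq\{0,\ldots,\ell\}$, so that $\max U(p)\le\min U(u)$ whenever $p<u$. Let $\PP^\ell_e(P)$ consist of those with $\sum_p(\#U(p)-1)=e$. Hopkins's conjecture about these sets turns out to be equivalent to his conjecture about $D_P$.

\begin{cor}
Every poset $P$ satisfies $\sum_e\#\PP^\ell_e(P)\,y^e=D_P(\ell;1+y)$. Hence $\#\PP^\ell_e(P)=\#\PP^\ell_e(Q)$ for every minuscule doppelg\"anger pair $(P,Q)$ and all $\ell$ and $e$.
\end{cor}

\begin{proof}
The minima $\pi(p)=\min U(p)$ form an element of $\PP^\ell(P)$. Given $\pi$, the other members of $U(p)$ form an arbitrary set of integers $m$ with $\pi(p)<m\le\min_{u\gtrdot p}\pi(u)$, chosen independently for each $p$. So $\pi$ contributes $(1+y)^{\ddeg(\pi)}$.
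\end{proof}

\section{Rowmotion}\label{sec:row}

\subsection{Homomesy along infinite orbits}

We use a form of homomesy that does not refer to a period.

\begin{definition}
For continuous $F,G\colon\Rp^P\to\Rp$, write $F\sim G$ if $F/G=(g\circ\row)/g$ for some continuous $g\colon\Rp^P\to\Rp$.
\end{definition}

This equivalence relation respects products and real powers, and $F\circ\row\sim F$. In particular $\T_p^+\sim\T_p^-$. The conserved quantity in the next proof is the superpotential of Galashin and Pylyavskyy~\cite{GP}.

\begin{lemma}\label{lem:bounded}
Suppose $F\sim c$ for a constant $c$, and let $f\in\Rp^P$. Then $c^{-N}\prod_{t=0}^{N-1}F(\row^tf)$ is bounded away from $0$ and $\infty$ as $N$ varies. It equals $1$ whenever $\row^Nf=f$.
\end{lemma}

\begin{proof}
The expression telescopes to $g(\row^Nf)/g(f)$, so it suffices to place the orbit in a compact subset of $\Rp^P$. Let $W=\sum f(p)/f(u)$, summed over the covers $p\lessdot u$ of $\widehat P$. The terms that involve a given $p\in P$ add up to $a/f(p)+bf(p)$, with $a,b$ independent of $f(p)$. The toggle $f(p)\mapsto a/(bf(p))$ exchanges these two summands. So $W$ is constant on the orbit, and it bounds the ratio along every cover. With $C=\max(W,1)^{\#P}$, all values on the orbit lie in $[\alpha/C,\,\omega C]$.
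\end{proof}

\subsection{Birational rowmotion of the trapezoid}

In this subsection $P=T_{k,n}$ with $n>2k$. Fix $f\in\Rp^P$. For $t\in\mathbb{Z}$, let $f_{ij}(t)$ be the value of $\row^tf$ at $(i,j)$, and let $L_{ij}(t)$ be the sum of its values on the lower covers of $(i,j)$ in $\widehat P$. Define positive numbers
\[\tau_{0j}(t)\coloneqq1,\qquad\tau_{ij}(t)\coloneqq f_{ij}(t)\,\tau_{i-1,j-1}(t+1)\quad\text{for }(i,j)\in P,\]
and adopt the convention $\tau_{i,i-1}(t)\coloneqq\omega\,\tau_{i-1,i}(t)$ for $1\le i\le k$.

For the rectangle, a substitution of this kind leads to determinants and the octahedron recurrence~\cite{GR,JLoct}. The next two lemmas adapt it to the trapezoid. The new feature is the pair of boundary equations \eqref{eq:left} and \eqref{eq:right}.

\begin{lemma}\label{lem:tau}
For $(i,j)\in P$ we have
\begin{equation}\label{eq:Tminus}
\T^-_{(i,j)}(\row^tf)=\frac{\tau_{i-1,j}(t)\,\tau_{i,j-1}(t)}{\tau_{i-1,j-1}(t)\,\tau_{ij}(t)}.
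\end{equation}
Moreover, with $\tau_{k+1,j}\coloneqq0$, we have for $1\le i\le k$ and $i<j<n-i$ that
\begin{align}
\tau_{ij}(t)\,\tau_{ij}(t+1)&=\tau_{i,j+1}(t)\,\tau_{i,j-1}(t+1)+\tau_{i+1,j}(t)\,\tau_{i-1,j}(t+1),\label{eq:oct}
\end{align}
and for $1\le i\le k$ that
\begin{align}
\tau_{ii}(t)\,\tau_{ii}(t+1)&=\omega\,\tau_{i-1,i}(t+1)\,\tau_{i,i+1}(t),\label{eq:left}\\
\tau_{i,n-i}(t)\,\tau_{i,n-i}(t+1)&=\alpha\,\tau_{i-1,n-i}(t+1)\,\tau_{i,n-i-1}(t+1).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
We show by induction on $i$ that, for all $(i,j)\in P$,
\begin{equation}\label{eq:star}
\tau_{ij}(t)\,\tau_{ij}(t+1)=\tau_{i-1,j}(t+1)\,\tau_{i,j-1}(t+1)\,L_{ij}(t).
\end{equation}
For $i=1$ this is \eqref{eq:row}. For $i>1$, the upper covers of $(i,j)$ are the lower covers of $(i-1,j-1)$. So \eqref{eq:row} reads
\[f_{ij}(t)f_{ij}(t+1)=\frac{L_{ij}(t)\,f_{i-1,j}(t+1)\,f_{i,j-1}(t+1)}{L_{i-1,j-1}(t+1)},\]
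where $f_{i,i-1}$ is to be read as $f_{i-1,i}$. Multiplying by \eqref{eq:star} for $(i-1,j-1)$ at time $t+1$ completes the induction.

Now \eqref{eq:Tminus} follows from $\T^-_{(i,j)}(\row^{t+1}f)=f_{ij}(t)/L_{ij}(t)$. The other three equations are \eqref{eq:star} with, respectively, $L_{ij}=f_{i,j+1}+f_{i+1,j}$ (omit the second term if $i=k$), $L_{ii}=f_{i,i+1}$, and $L_{i,n-i}=\alpha$.
\end{proof}

Let $V=\mathbb{R}^k$. Given vectors $w_s\in V$ and covectors $\mu_t\in V^*$, indexed by $\mathbb{Z}$, put
\[m_{ij}(t)\coloneqq\det\big(\mu_{t+a}(w_{t+j+b})\big)_{0\le a,b<i},\qquad m_{0j}(t)\coloneqq1.\]

\begin{lemma}\label{lem:vectors}
The $w_s$ and $\mu_t$ can be chosen so that $m_{ij}(t)=\tau_{ij}(t)$ for all $(i,j)\in P$ and $t\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $M(t,s)=f_{1,s-t}(t)$ for $1\le s-t\le n-1$. The minors $\det(M(t+a,t+j+b))_{0\le a,b<i}$ are defined for $i\le j\le n-i$, and they satisfy \eqref{eq:oct} by the Desnanot--Jacobi identity. By induction on $i$ they equal $\tau_{ij}(t)$ for $i\le k+1$. So we need only arrange that $\mu_t(w_s)=M(t,s)$ for $1\le s-t\le n-1$.

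Choose a basis $\mu_0,\ldots,\mu_{k-1}$. The required pairings determine $w_k,\ldots,w_{2k-1}$. Suppose that $\mu_t,\ldots,\mu_{t+k-1}$ and $w_{t+k},\ldots,w_{t+2k-1}$ have the required pairings with each other. Both lists are bases, as $\tau_{kk}(t)\ne0$. Define $w_{t+2k}$ by its required pairings with the first list. Then $w_{t+k+1},\ldots,w_{t+2k}$ is a basis, as $\tau_{k,k+1}(t)\neq0$, and we define $\mu_{t+k}$ by its required pairings with this basis. Continuing in this way, and likewise toward negative $t$, gives $\mu_t(w_s)=M(t,s)$ for $1\le s-t\le2k$.

For $2k<s-t<n$ we induct on $s-t$. The minor with rows $t,\ldots,t+k$ and columns $s-k,\ldots,s$ vanishes for both arrays. All of its entries other than the one at $(t,s)$ agree, and the cofactor of that entry is $\pm\tau_{k,s-t-k-1}(t+1)\ne0$. So that entry agrees too.
\end{proof}

Suppose that any $k$ consecutive $\mu_t$ form a basis. Let $v_r$ span the common kernel of $\mu_{r+1},\ldots,\mu_{r+k-1}$. Then $\mu_r(v_r)\ne0$, so by triangularity any $k$ consecutive $v_r$ form a basis. Define linear involutions $\Theta_s$ of $V$ by
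\[\Theta_sv_r=(-1)^rv_r\qquad\text{for }s-k<r\le s.\]
They depend only on the covectors. The following lemma is the main step: it says that one boundary equation determines the vectors from the covectors.

\begin{lemma}\label{lem:key}
Let $w_s\in V$ and $\mu_t\in V^*$ be any sequences, and let $c\neq0$. Suppose that for all $1\le i\le k$ and $t\in\mathbb{Z}$,
\[m_{ii}(t)\,m_{ii}(t+1)=c\,m_{i-1,i}(t+1)\,m_{i,i+1}(t)\ne0.\]
Then $(\Theta_s-\Theta_{s-1})(v)=\dfrac{2(-1)^s}{c}\,\mu_s(v)\,w_s$ for all $s\in\mathbb{Z}$ and $v\in V$.
\end{lemma}

\begin{proof}
Since $m_{kk}(t)\ne0$, the $\Theta_s$ are defined and the $w_s$ are nonzero. Put $A_i(s)=m_{ii}(s-i)$ and $B_i(s)=m_{i,i+1}(s-i)$. The hypothesis becomes
\begin{equation}\label{eq:AB}
A_i(s)A_i(s+1)=c\,B_{i-1}(s)B_i(s).
\end{equation}
For $1\le i\le k+1$, let $y_i(s)\in V$ be the determinant whose first row is $(w_s,\ldots,w_{s+i-1})$ and whose other rows are obtained from it by applying $\mu_{s-i+1},\ldots,\mu_{s-1}$. These covectors kill $y_i(s)$, and $\mu_{s-i}(y_i(s))=A_i(s)$. In the expansion along the first row, $w_s$ has coefficient $B_{i-1}(s)$, and $w_{s+i-1}$ has coefficient $(-1)^{i-1}A_{i-1}(s)$. Also put $y_0(s)=w_s=y_1(s)$.

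We claim that
\begin{equation}\label{eq:three}
y_{i-1}(s)\in\mathrm{Span}\{y_i(s+1),\,y_{i+1}(s)\}\qquad\text{for }1\le i\le k.
\end{equation}
For $i=1$ this holds because $y_2(s)=B_1(s)w_s-A_1(s)w_{s+1}$. For $i\ge2$, expand
\[z=B_{i-2}(s)\,y_{i+1}(s)-B_i(s)\,y_{i-1}(s)+\frac{B_i(s)A_{i-1}(s)}{A_i(s+1)}\,y_i(s+1)\]
along the first rows. The coefficient of $w_s$ is zero. The coefficient of $w_{s+i}$ is
\[\frac{(-1)^i}{A_i(s+1)}\Big(B_{i-2}(s)A_i(s)A_i(s+1)-B_i(s)A_{i-1}(s)A_{i-1}(s+1)\Big),\]
which is zero by \eqref{eq:AB}. So $z$ is a combination of $w_{s+1},\ldots,w_{s+i-1}$. The covectors $\mu_{s-i+2},\ldots,\mu_{s-1}$ kill each term of $z$, and $\mu_{s-i+1}(z)=-B_i(s)A_{i-1}(s)+B_i(s)A_{i-1}(s)=0$. The pairing of these $i-1$ covectors with $w_{s+1},\ldots,w_{s+i-1}$ has determinant $B_{i-1}(s)\neq0$. Thus $z=0$, which proves \eqref{eq:three}.

From the covectors that kill them, $y_{k+1}(s)=0$ and $y_k(s)\in\mathbb{R}v_{s-k}$. Downward induction on $i$, using \eqref{eq:three}, now gives
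\begin{equation}\label{eq:parity}
y_i(s)\in\mathrm{Span}\{v_r\colon s-k\le r\le s-i,\ r\equiv s-i \bmod 2\}.
\end{equation}
Taking $i=0$ and $i=1$, we can write
\[w_s=\sum_{r\text{ even}}a_rv_r=-\sum_{r\text{ odd}}a_rv_r,\]
with $r$ ranging over $[s-k,s]$. Then $\sum_ra_rv_r=0$ is a nontrivial relation, so $a_s\neq0$. Applying $\Theta_{s-1}$ to $a_sv_s=-\sum_{r<s}a_rv_r$, we find
\[(\Theta_s-\Theta_{s-1})(a_sv_s)=\sum_r(-1)^ra_rv_r=2w_s.\]
Also, $\Theta_s-\Theta_{s-1}$ kills $v_{s-k+1},\ldots,v_{s-1}$, which span $\ker\mu_s$. Hence $(\Theta_s-\Theta_{s-1})(v)=\gamma\,\mu_s(v)\,w_s$ for some scalar $\gamma$.

To find $\gamma$, take $v=w_{s+1}$ and apply $\mu_{s-1}$. We have $\Theta_sw_{s+1}=(-1)^sw_{s+1}$, by \eqref{eq:parity} for $y_1(s+1)$. We have $\mu_{s-1}\circ\Theta_{s-1}=(-1)^{s-1}\mu_{s-1}$, because $\mu_{s-1}$ kills $v_{s-k},\ldots,v_{s-2}$. Therefore
\[2(-1)^s\,m_{12}(s-1)=\gamma\,m_{11}(s-1)\,m_{11}(s)=\gamma\,c\,m_{12}(s-1),\]
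and $\gamma=2(-1)^s/c$.
\end{proof}

We now apply this to both sides of the trapezoid.

\begin{lemma}\label{lem:mono}
The vectors of Lemma~\ref{lem:vectors} satisfy $w_{s+n}=(-1)^{k-1}(\alpha/\omega)\,w_s$. Consequently,
\begin{equation}\label{eq:mono}
\prod_{t=0}^{n-1}\frac{\tau_{kj}(t)}{\tau_{k,j+1}(t)}=\Big(\frac\omega\alpha\Big)^k\qquad\text{for }k\le j<n-k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:left}, Lemma~\ref{lem:key} applies to $(w_s)$ and $(\mu_t)$ with $c=\omega$. Now put $w'_s=w_{n-s}$ and $\mu'_t=\mu_{-t}$. Reversing the order of both rows and columns shows that $m'_{ij}(t)=m_{i,n-j}(1-i-t)$. So \eqref{eq:right} at time $-i-t$ says that Lemma~\ref{lem:key} applies to the primed sequences with $c=\alpha$. We may take $v'_r=v_{-r-k}$, and then $\Theta'_s=(-1)^k\Theta_{-s-1}$. Thus, for all $v\in V$,
\begin{align*}
\frac{2(-1)^s}{\alpha}\mu_s(v)\,w_{s+n}&=(\Theta'_{-s}-\Theta'_{-s-1})(v)\\
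&=(-1)^{k-1}(\Theta_s-\Theta_{s-1})(v)=(-1)^{k-1}\frac{2(-1)^s}{\omega}\mu_s(v)\,w_s.
\end{align*}
This proves the first assertion.

Let $\Delta_s=\det(w_s,\ldots,w_{s+k-1})$. Then $\tau_{kj}(t)=\det(\mu_t,\ldots,\mu_{t+k-1})\,\Delta_{t+j}$. So the product in \eqref{eq:mono} telescopes to $\Delta_j/\Delta_{j+n}=(\omega/\alpha)^k$.
\end{proof}

We obtain a refinement of the homomesy we are after. For $1\le m\le n-1$, let $H_m$ be the product of $\T^-_{(i,j)}$ over the cells with $m\in\{i,j\}$. Let $H_0=\prod_{i=1}^k\T^-_{(i,i)}$. The grouping of these statistics below was suggested by the polymer parameters in~\cite{BW}.

\begin{thm}\label{thm:trap}
For $P=T_{k,n}$ with $n>2k$ we have
\begin{enumerate}
\item $H_mH_{n-m}\sim\omega/\alpha$ for $1\le m\le k$;
\item $H_m\sim(\omega/\alpha)^{k/n}$ for $m=0$ and for $k<m<n-k$;
\item $\dB\sim(\omega/\alpha)^{k(n-k)/n}$.
\end{enumerate}
\end{thm}

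\begin{proof}
Regard $\tau_{ij}\coloneqq\tau_{ij}(0)$ as a function of $f$, so that $\tau_{ij}(t)=\tau_{ij}\circ\row^t\sim\tau_{ij}$. Equations \eqref{eq:left}, \eqref{eq:right}, and \eqref{eq:mono} give
\[\tau_{ii}^2\sim\omega\,\tau_{i-1,i}\,\tau_{i,i+1},\qquad\tau_{i,n-i}^2\sim\alpha\,\tau_{i-1,n-i}\,\tau_{i,n-i-1},\qquad\frac{\tau_{kj}}{\tau_{k,j+1}}\sim\Big(\frac\omega\alpha\Big)^{k/n}.\]
Products of \eqref{eq:Tminus} telescope along rows and along columns. For $1\le m\le k$, row $m$ and the rest of column $m$ give
\[H_m=\frac{\tau_{m,m-1}\,\tau_{m-1,n-m}}{\tau_{m,n-m}\,\tau_{m-1,m-1}}\cdot\frac{\tau_{m-1,m-1}}{\tau_{m-1,m}}=\frac{\omega\,\tau_{m-1,n-m}}{\tau_{m,n-m}}.\]
Column $n-m$ gives $H_{n-m}=\tau_{m,n-m-1}/\tau_{m,n-m}$, and (1) follows. For $k<m<n-k$ we have $H_m=\tau_{k,m-1}/\tau_{km}$. Also
\[H_0=\prod_{i=1}^k\frac{\omega\,\tau_{i-1,i}^2}{\tau_{i-1,i-1}\,\tau_{ii}}\sim\prod_{i=1}^k\frac{\tau_{ii}/\tau_{i,i+1}}{\tau_{i-1,i-1}/\tau_{i-1,i}}=\frac{\tau_{kk}}{\tau_{k,k+1}}.\]
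This proves (2). Finally, each cell occurs in exactly two of $H_0,\ldots,H_{n-1}$. So $(\dB)^2\sim(\omega/\alpha)^{k+(n-2k)k/n}$, which is (3).
\end{proof}

\subsection{Posets with isomorphic comparability graphs}

Hopkins~\cite[Proposition~4.10]{H} showed that the orbit sizes and orbit down-degree sums of order ideal rowmotion are comparability invariants. Pechenik~\cite[\S5]{Pe} proved the invariance of orbit sizes on $J(P\times[\ell])$ for graded $P$; that action differs from rowmotion on $\PP^\ell(P)$. Both arguments reverse one autonomous subset at a time, and so does ours. Our conjugating map is a truncation of \emph{rowvacuation}. The two properties of it that we prove below, that it is an involution and that it shifts each rank in time, parallel those established by Hopkins and Joseph~\cite{HJ}.

The quantities $x_p=\T_p^+(f)$ are coordinates on $\Rp^P$. Indeed, $f(p)/\alpha$ is the sum of $\prod_{u\in C}x_u$ over the saturated chains $C$ from a minimal element to $p$. Let $\theta_p$ be the involution that replaces $x_p$ by
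\[\frac{\omega/\alpha}{\sum_{C\ni p}\prod_{u\in C}x_u},\]
where $C$ runs over the maximal chains through $p$. Joseph and Roby~\cite{JR} (see also~\cite[\S2]{JL}) showed that in these coordinates $\row$ applies all the $\theta_p$ from bottom to top, in the order of any linear extension.

\begin{thm}\label{thm:com}
Let $P$ and $Q$ be graded posets with $\com(P)\simeq\com(Q)$. There is a bijection $\sigma\colon\Rp^P\to\Rp^Q$, subtraction-free in both directions, such that
\[\sigma\circ\row_P=\row_Q\circ\sigma\qquad\text{and}\qquad\dB_Q\circ\sigma\sim\dB_P.\]
For every $\ell$, its tropicalization is a rowmotion-equivariant bijection $\PP^\ell(P)\to\PP^\ell(Q)$ that preserves the sum of $\ddeg$ over each orbit.
\end{thm}

\begin{proof}
Being graded is a comparability invariant, so we may assume that $Q$ arises from $P$ by reversing a nonempty autonomous subset $A$. Then $P$ and $Q$ have the same maximal chains, and hence the same $\theta_p$.

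A maximal chain that meets $A$ does so in a maximal chain of $A$, which can be exchanged for any other maximal chain of $A$. This has three consequences. First, $A$ is graded; number its ranks $1,\ldots,m$. Second, for $p\notin A$ the map $\theta_p$ involves $x|_A$ only through $Z_A=\sum_C\prod_{u\in C}x_u$, summed over the maximal chains of $A$. Third, applying the $\theta_p$ with $p\in A$ from bottom to top acts on $x|_A$ as the rowmotion $R_c$ of $A$ with boundary values $(1,c)$, where $c$ depends only on the coordinates outside $A$.

Take a linear extension of $P$ that lists the elements below $A$, then $A$, and then the rest. Reversing its middle part gives a linear extension of $Q$. Hence
\[\row_P=\theta''\circ R_c\circ\theta',\qquad\row_Q=\theta''\circ R_c^{-1}\circ\theta',\]
where $\theta'$ and $\theta''$ are products of $\theta_p$ with $p\notin A$. For equivariance it is therefore enough to find a single map $\sigma$ of $\Rp^A$ that preserves $Z_A$ and conjugates $R_c$ to $R_c^{-1}$ for \emph{every} $c$. We then extend it by the identity on the other $x_p$.

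Let $g\in\Rp^A$ be the labeling of $A$ with coordinates $x|_A$ and with $g(\widehat0)=1$. Let $\tog_j$ be the product of the toggles at rank $j$ of $A$. Only $\tog_m$ depends on $c$. The others preserve $Z_A$, which is the sum of $g$ over rank $m$. Put $\partial_j=\tog_j\cdots\tog_1$ and $E_j=\partial_1\partial_2\cdots\partial_j$. Clearly $E_0=\mathrm{id}$ and $E_1$ are involutions. If $E_{j-2}$ and $E_{j-1}$ are involutions, then
\[E_j=E_{j-1}^{-1}\,\tog_j\,\partial_{j-1}=\partial_{j-1}^{-1}(E_{j-2}\,\tog_j)\,\partial_{j-1}\]
is one too, because $\tog_j$ commutes with $E_{j-2}$. So $R_c^{-1}=\partial_m=E_{m-1}E_m$ is a product of two involutions, and $\sigma\coloneqq E_{m-1}$ conjugates it to its inverse. This $\sigma$ is independent of $c$ and preserves $Z_A$.

Next let $g^t$ be the labeling of $A$ obtained from $\row_P^t(x)$, so that $g^{t-1}=R_{c_t}^{-1}g^t$ for some $c_t$. For $j<m$, the values of $R_c^{-1}g$ on ranks at most $j$ agree with those of $\partial_jg$, and they depend only on the ranks at most $j+1$ of $g$. By downward induction on $j$, it follows that $\partial_j\cdots\partial_{m-1}g$ agrees with $g^{j-m}$ on ranks at most $j$. The remaining factors of $\sigma$ do not change rank $j$. So for $p\in A$ of rank $j$,
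\[(\sigma x)_p=\frac{g^{j-m}(p)}{\sum_{u\lessdot p}g^{j-1-m}(u)}\sim\frac{g(p)}{\sum_{u\lessdot p}g(u)}=x_p,\]
with covers taken in $\widehat A$. Since $\dB\sim\prod_px_p$ for both posets, we get $\dB_Q\circ\sigma\sim\dB_P$.

We obtained this relation by shifting subtraction-free expressions in time. So it has a subtraction-free witness, and its tropicalization gives equal sums of $\ddeg$ on corresponding finite orbits. In the tropical coordinates $x_p$, the transfer map (in its dual form) identifies both $\PP^\ell(P)$ and $\PP^\ell(Q)$ with $\{x\in\mathbb{N}^P\colon\mathrm{ht}(x)\le\ell\}$. The tropical involution $\sigma$ preserves this set: $\tog_1,\ldots,\tog_{m-1}$ keep $g$ nonnegative, integral, and order-preserving, and they fix the largest chain sum in $A$.
\end{proof}

\subsection{The antichain cardinality homomesy}

We can now assemble our main theorem. Case (a), for finite orbits, is~\cite[Theorem~4.43]{H}.

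\begin{thm}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $J(P)$ is tCDE, and each element of $P$ has at most two upper and at most two lower covers;
\item[(b)] $P=T_{k,n}$ for some $1\le k\le n/2$;
\item[(c)] $P$ is graded, and $\com(P)\simeq\com(Q)$ for some $Q$ satisfying \textup{(a)} or \textup{(b)}.
\end{enumerate}
Let $\delta$ be the edge density of $J(P)$. Then $\dB\sim(\omega/\alpha)^\delta$. In particular, for every $f\in\Rp^P$,
\[\sum_{t=0}^{N-1}\log\dB(\row^tf)=N\delta\log\frac\omega\alpha+O(1)\qquad\text{as }N\to\infty,\]
and the error term is zero whenever $\row^Nf=f$.
\end{thm}

\begin{proof}
In case (a), Hopkins~\cite[Proposition~3.6, Lemma~4.41]{H} proved that $\dB=(\omega/\alpha)^\delta\prod_p(\T_p^+/\T_p^-)^{c_p}$ for some $c_p\in\mathbb{Q}$. Hence $\dB\sim(\omega/\alpha)^\delta$. In case (b) we have $\delta=k(n-k)/n$ by Theorem~\ref{thm:gf}. If $n>2k$ we apply Theorem~\ref{thm:trap}, and if $n=2k$ we are in case (a). Case (c) follows from Theorem~\ref{thm:com}. The last sentence is Lemma~\ref{lem:bounded}.
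\end{proof}

\begin{remark}
There is no bound on the number of covers in case (c). For example, delete the maximum of $\Phi^+(A_n)$, with $n\ge2$, and adjoin a minimum. The comparability graph does not change, and the new element has $n$ upper covers.
\end{remark}

Johnson and Liu~\cite{JL} proved that birational rowmotion of $T_{k,n}$ has order $n$. They also constructed, for each $\ell$, a rowmotion-equivariant bijection between $\PP^\ell(T_{k,n})$ and $\PP^\ell([k]\times[n-k])$. Combining their results with ours gives the following.

\begin{cor}\label{cor:final}
Every $f\in\Rp^{T_{k,n}}$ satisfies
\[\prod_{t=0}^{n-1}\dB(\row^tf)=\Big(\frac\omega\alpha\Big)^{k(n-k)}.\]
On every rowmotion orbit of $\PP^\ell(T_{k,n})$ the average of $\ddeg$ is $\ell k(n-k)/n$. The bijection of Johnson and Liu preserves the sum of $\ddeg$ over each orbit.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:main} with $N=n$, and the second is its tropicalization. The rectangle has the same orbit averages~\cite[Corollary~4.34]{H}, which gives the third.
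\end{proof}

The trapezoid homomesy was the remaining part of~\cite[Conjectures~4.9 and~4.46]{H}, so both are now proved. Corollary~\ref{cor:final} and Theorem~\ref{thm:com} also prove~\cite[Conjecture~4.35]{H}, on the orbits of $\PP^\ell$, for both infinite families of minuscule doppelg\"anger pairs.

Three related questions are not answered here. We have not compared the orbit sizes on $\PP^\ell$ for the pair $(\Lambda_{\mathrm{OG}(6,12)},\Phi^+(H_3))$. We do not know whether Theorem~\ref{thm:com} holds for ungraded posets. Nor do we know whether the tCDE property alone, with no condition on covers, implies the birational homomesy.

\end{document}
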